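\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Ql}{\overline{\Q}_\ell}
\newcommand{\Qp}{\overline{\Q}_p}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
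\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\title[Shafarevich morphisms for $\ell$-adic local systems]{Shafarevich morphisms for $\ell$-adic local systems in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Eyssidieux, the subvarieties of a complex projective manifold on which a semisimple local system has finite monodromy are exactly those contracted by a morphism. In this article we show that the analogous statement for arithmetic $\ell$-adic local systems over $\overline{\F}_p$, $p$ odd, is false in every dimension at least two. On the other hand, we prove for all $p$ that only finitely many prime divisors have finite monodromy, unless the local system virtually comes from a curve. It follows that a non-uniruled surface over $\overline{\F}_p$ with an arithmetic local system of infinite monodromy has finitely many rational curves. On surfaces, and for almost simple monodromy groups, we show that supersingular curves are the only obstruction to the existence of the morphism.
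\end{abstract}

\maketitle

\section{Introduction}

Let $\LL$ be a local system on a smooth projective variety $X$. A subvariety of $X$ is called \textsl{$\LL$-small} if $\LL$ has finite monodromy on its normalization. Over the complex numbers, Campana \cite{Cam94} and Koll\'ar \cite{Kol93} constructed a rational map that contracts the small subvarieties through a very general point. One would like a morphism that contracts all of them. A \textsl{Shafarevich morphism} for $\LL$ is a morphism $\sh\colon X\to S$ to a normal projective variety, with $\sh_*\cO_X=\cO_S$, that maps a subvariety to a point if and only if it is $\LL$-small. The following theorem is due to Eyssidieux \cite{Eys04}, after work of Katzarkov and Ramachandran \cite{KR98} on surfaces.

\begin{theorem}[Eyssidieux]\label{Thm:Eys}
Every semisimple complex local system on a smooth complex projective variety has a Shafarevich morphism.
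\end{theorem}

Extensions to non-semisimple local systems and to open varieties are given in \cite{EKPR12}, \cite{Bru23} and \cite{BBT24}. Deng and Yamanoi \cite{DY24} allow the coefficient field to have positive characteristic. In all these works the variety is complex, and the proofs use harmonic maps.

In this article the variety has positive characteristic. Let $k=\overline{\F}_p$ and let $\ell\neq p$ be a prime. From now on, a \textsl{local system} is a lisse $\Ql$-sheaf on a variety over $k$. It is \textsl{arithmetic} if it is the pullback of a lisse sheaf on a model of the variety over a finite field. For instance, the cohomology of any smooth proper family is arithmetic.

\begin{question}\label{Quest}
Let $\LL$ be an arithmetic local system on a smooth projective variety $X$ over $k$. Does $\LL$ have a Shafarevich morphism? If not, do the $\LL$-small subvarieties at least lie in a proper closed subset, unless they sweep out $X$ in an algebraic family?
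\end{question}

A statement about very general points is of no help here, because $X$ has only countably many closed points. We answer the first question negatively. We answer the second one positively for divisors, and hence completely for surfaces. Our main theorem is the positive result.

\begin{theorem}\label{Thm:main}
Let $X$ be a smooth projective variety of dimension $n\geq2$ over $k$, and let $\LL$ be an arithmetic local system on $X$ with infinite monodromy. Then exactly one of the following holds.
\begin{enumerate}
\item\label{main1} There is a fibration $f\colon X\to B$ over a curve such that a subvariety of $X$ is $\LL$-small if and only if it lies in a fibre of $f$.
\item\label{main2} Only finitely many prime divisors of $X$ are $\LL$-small.
\end{enumerate}
\end{theorem}

\begin{remark}
(a) We do not assume that $\LL$ is semisimple or of geometric origin, nor that $X$ lifts to characteristic zero. For semisimple $\LL$, Proposition \ref{prop:ss} bounds the number of divisors in case (\ref{main2}).

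(b) Our method does not reach small subvarieties of higher codimension. In particular, we do not answer the second part of Question \ref{Quest} for curves on a threefold.
\end{remark}

The geometric Lang conjecture predicts that a complex surface of general type contains finitely many curves of geometric genus at most one. For results on it in the presence of a complex local system, see \cite{Zuo96} and \cite{Bru22}. Theorem \ref{Thm:main} gives a counterpart in characteristic $p$.

\begin{corollary}\label{Cor:Lang}
Let $X$ be a smooth projective surface over $k$ with an arithmetic local system $\LL$ of infinite monodromy.
\begin{enumerate}
\item If $X$ contains infinitely many rational curves, then $X$ has a fibration whose general fibres are rational curves. In particular, $X$ is uniruled.
\item If $\LL$ is semisimple and $X$ contains infinitely many curves of geometric genus one, then $X$ has a fibration whose general fibres have geometric genus one.
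\end{enumerate}
\end{corollary}

Over the complex numbers, small divisors can be controlled by playing them against a Hodge bundle in the Hodge index theorem. This idea goes back to Lasell and Ramachandran \cite{LR96} and to Zuo \cite{Zuo99}. In the proof of Theorem \ref{Thm:main}, the Hodge bundle is replaced by the locus $J$ where the Newton polygon of $\LL$ jumps at some $p$-adic place. The crystalline companions of Abe and Kedlaya show that $J$ is closed. By an argument of Koshikawa \cite{Kos17}, a subvariety is small exactly when all the Newton polygons are constant on it. Thus a small divisor is contained in $J$ or disjoint from $J$, while a curve with infinite monodromy has to meet $J$. The latter fact and Artin's contraction theorem show that the divisorial part of $J$ is not negative definite. The Hodge index theorem then bounds the number of divisors that miss $J$.

We now return to the first part of Question \ref{Quest}. For a semisimple arithmetic local system, we call a curve \textsl{supersingular} if the suitably normalized Frobenius eigenvalues at all its points are roots of unity (Definition \ref{def:ss}).

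\begin{theorem}\label{Thm:criterion}
Let $X$ be a smooth projective surface over $k$, and let $\LL$ be a semisimple arithmetic local system on $X$ with infinite monodromy. Assume that the Zariski closure of the monodromy group has almost simple identity component, and that case (\ref{main2}) of Theorem \ref{Thm:main} holds. Then $\LL$ has a Shafarevich morphism if and only if the intersection matrix of the supersingular curves is negative definite. In particular, it has one if there is no supersingular curve.
\end{theorem}

In case (\ref{main1}), the fibration $f$ is itself a Shafarevich morphism. The obstruction in Theorem \ref{Thm:criterion} does occur.

\begin{theorem}\label{Thm:counter}
For every odd prime $p$ there are a smooth projective surface $X$ over $\overline{\F}_p$, a semisimple arithmetic local system $\LL$ of rank two on $X$ with infinite monodromy, and an ample effective divisor on $X$ whose components are smooth rational curves. The local system $\LL$ has no Shafarevich morphism, and neither has its pullback to $X\times\PP^m$ for any $m$.
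\end{theorem}

The surface is a quaternionic Shimura surface at an inert prime. The geometry of its supersingular locus is known (\cite{BG99}, \cite{GO00}, \cite{TX16}); our contribution here is only to apply it to Question \ref{Quest}. In connection with a question of Nori \cite{Nor83}, Lasell and Ramachandran \cite{LR96} proved that on a complex surface such a divisor forces every local system to have finite monodromy. So their theorem has no $\ell$-adic analogue in characteristic $p$ either.

\subsection*{Notation}
\begin{itemize}
\item Varieties are integral and defined over $k=\overline{\F}_p$, subvarieties are closed, and points are closed points. The normalization of $Z$ is $Z^\nu$.
\item $\pi_1$ is the \'etale fundamental group. The \textsl{monodromy group} $\Gamma$ of a local system on $X$ is the image of $\pi_1(X)$ in the automorphism group of a stalk.
\item A \textsl{fibration} is a morphism $f\colon X\to B$ onto a smooth projective curve with $f_*\cO_X=\cO_B$. A property holds for \textsl{general} fibres if it holds for all but finitely many.
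\item $\Qb$ is the algebraic closure of $\Q$ in $\Ql$.
\end{itemize}

\section{Preliminaries}

In this section $X$ is a smooth projective variety of dimension $n\geq2$.

\subsection{Small subvarieties}

We adapt the terminology of \cite{DOKR02}.

\begin{definition}
Let $\LL$ be a local system on $X$. A subvariety $Z\subset X$ is \textsl{$\LL$-small}, or simply \textsl{small}, if the image of $\pi_1(Z^\nu)$ in $\Gamma$ is finite.
\end{definition}

We use the following standard facts. A surjective morphism of normal projective varieties induces a map of fundamental groups with open image. Hence, for a finite \'etale cover $X'\to X$, a subvariety of $X'$ is small if and only if its image in $X$ is. A general complete intersection of positive dimension in a normal projective variety $Z$ is a normal variety whose fundamental group maps onto $\pi_1(Z)$; see \cite[Expos\'e X]{SGA1}. Finally, $\Gamma$ is a compact subgroup of $\GL_r$ of a finite extension of $\Q_\ell$, so it has a torsion-free open normal subgroup. On the corresponding Galois cover of $X$, the local system is trivial on the normalization of every small subvariety.

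General fibres of a fibration need not be normal in characteristic $p$. The next lemma shows that this does not affect their fundamental groups.

\begin{lemma}\label{lem:genfib}
Let $f\colon X\to B$ be a fibration. A general fibre $F$, with its reduced structure, is irreducible and satisfies $\pi_1(F^\nu)\simeq\pi_1(F)$. If $n=2$, the general fibres all have the same geometric genus, and $X$ is uniruled if this genus is zero.
\end{lemma}

\begin{proof}
Over a separable closure of $k(B)$, the generic fibre is regular and connected. Passing to an algebraic closure is a universal homeomorphism. So the geometric generic fibre is irreducible and geometrically unibranch, and its normalization map is finite, surjective and radicial. Spread this map out. We obtain a smooth curve $B_1$ dominating $B$ and a finite surjective radicial morphism $Y\to X\times_BB_1$ such that $Y\to B_1$ is flat with normal integral fibres. The fibres of $Y\to B_1$ are the normalizations of the corresponding reduced fibres of $f$, and universal homeomorphisms preserve $\pi_1$. If $n=2$, then $Y\to B_1$ is a smooth projective family of curves and $Y$ dominates $X$.
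\end{proof}

\begin{lemma}\label{lem:fibration}
Let $\LL$ be a local system on $X$ with infinite monodromy, and let $f\colon X\to B$ be a fibration. Suppose that infinitely many small prime divisors lie in fibres of $f$. Then a subvariety of $X$ is small if and only if it lies in a fibre of $f$.
\end{lemma}

\begin{proof}
After replacing $X$ by a finite \'etale cover and $f$ by a Stein factorization, we may assume that $\Gamma$ is torsion-free. By Lemma \ref{lem:genfib}, $\LL$ is trivial on infinitely many fibres. The sheaf $f_*\LL$ is constructible, and its stalk at $b$ is $H^0(f^{-1}(b),\LL)$ by proper base change. Hence on a dense open subset $B^\circ\subset B$ it is a local system $\MM$ of the same rank as $\LL$. The map $f^*f_*\LL\to\LL$ is injective because the fibres are connected, so it is an isomorphism over $B^\circ$. The group $\pi_1(f^{-1}(B^\circ))$ maps onto both $\pi_1(X)$ and $\pi_1(B^\circ)$. Therefore the monodromy group of $\MM$ is $\Gamma$.

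Choose a smooth projective curve $T$ with a morphism $T\to X$ such that $T\to B$ is surjective. The pullback of $\MM$ extends to a local system on $T$. So the inertia group at each point of $B\setminus B^\circ$ has finite image in $\Gamma$, and this image is trivial since $\Gamma$ is torsion-free. Thus $\MM$ extends to $B$, and $\LL\simeq f^*\MM$. Subvarieties of fibres are therefore small. If $Z$ dominates $B$, then the image of $\pi_1(Z^\nu)$ in $\pi_1(B)$ is open, so $Z$ is not small.
\end{proof}

\subsection{Divisors over $\overline{\F}_p$}\label{sect:div}

Fix a very ample divisor $H$ on $X$, and put
\[(P,E)\coloneqq P\cdot E\cdot H^{n-2}\]
for divisors $P$ and $E$. By the Hodge index theorem, this form has signature $(1,\rho(X)-1)$ on divisors modulo numerical equivalence, where $\rho(X)$ is the Picard number. Distinct prime divisors pair nonnegatively. We call a finite set of prime divisors $Y_i$ \textsl{negative definite} if the matrix $((Y_i,Y_j))$ is negative definite; the empty set is negative definite. A negative definite set has at most $\rho(X)-1$ elements.

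\begin{lemma}\label{lem:effective}
If a finite set of prime divisors is not negative definite, then its union supports a nonzero effective divisor $P$ with $(P,P)\geq0$.
\end{lemma}

\begin{proof}
There is a nonzero integral combination $P_+-P_-$ of nonnegative square, where $P_+$ and $P_-$ are effective without common components. Since $(P_+,P_-)\geq0$, we can take $P=P_++P_-$.
\end{proof}

The next two statements depend on the ground field. Over a general field, the first one requires three disjoint divisors; see \cite{Tot00}.

\begin{lemma}\label{lem:pencil}
Let $P$ and $E$ be nonzero effective divisors on $X$ with disjoint supports, such that $(P,P)\geq0$ and $(E,E)\geq0$. Then $(P,P)=0$, and there is a fibration of $X$ for which the supports of $P$ and $E$ are unions of fibres.
\end{lemma}

\begin{proof}
We have $(P,E)=0$, $(P,H)>0$ and $(E,H)>0$. By the Hodge index theorem, $(P,P)=0$ and $aP\equiv bE$ for some positive integers $a$ and $b$. A multiple of $aP-bE$ lies in $\Pic^0(X)(k)$. This group is torsion, because each of its points is defined over a finite field. After scaling $a$ and $b$, the divisors $aP$ and $bE$ are therefore linearly equivalent. They span a pencil without base points, and we take its Stein factorization.
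\end{proof}

\begin{theorem}[{Artin \cite[Theorem 2.9]{Art62}; see also \cite{Kee99}}]\label{Thm:Artin}
Let $S$ be a smooth projective surface over $\overline{\F}_p$. For any negative definite set of curves on $S$, there is a birational morphism onto a normal projective surface that maps these curves to points and is an isomorphism outside their union.
\end{theorem}

\subsection{Companions and Newton polygons}\label{sect:NP}

We use three results of Deligne on lisse sheaves on a normal connected scheme of finite type over a finite field \cite[1.3.4, 3.4.1, 1.3.9]{Del80}.
\begin{enumerate}
\item[(D1)] A sheaf of rank one is the product of a character of finite order and a \textsl{constant} character, that is, a character of the Galois group of the finite field.
\item[(D2)] A pure sheaf becomes semisimple over $k$.
\item[(D3)] If a sheaf is semisimple over $k$, then the Zariski closure of its monodromy group over $k$ has semisimple identity component.
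\end{enumerate}

Part (\ref{comp1}) of the next theorem is due to Lafforgue \cite{Laf02} and Deligne \cite{Del12}. Part (\ref{comp2}) is due to Abe \cite{Abe18} for curves and to Kedlaya in general. See \cite[Theorem 0.1.1]{Ked26} for the combined statement.

\begin{theorem}\label{Thm:comp}
Let $Y_0$ be a smooth connected scheme of finite type over a finite field, and let $\MM_0$ be an irreducible lisse $\Ql$-sheaf on $Y_0$ whose determinant has finite order.
\begin{enumerate}
\item\label{comp1} The characteristic polynomials of Frobenius at the closed points of $Y_0$ have coefficients in a single number field. Their roots have absolute value one at every place not above $p$, finite or infinite.
\item\label{comp2} For each embedding $\iota\colon\Qb\to\Qp$ there is an irreducible overconvergent $F$-isocrystal on $Y_0$ with coefficients in $\Qp$ whose characteristic polynomials of Frobenius are the images under $\iota$ of those of $\MM_0$.
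\end{enumerate}
\end{theorem}

The $F$-isocrystal in (\ref{comp2}) is the \textsl{$\iota$-companion} of $\MM_0$. We recall the properties of its Newton polygon from \cite{Kat79} and \cite[Section 2.2]{Ked22}. At a closed point $y$, the slopes are the numbers $v_p(\alpha)/v_p(\#\kappa(y))$, where $\alpha$ runs over the eigenvalues of Frobenius. The polygon at $y$ lies on or above the generic polygon and has the same endpoints, and the locus where the two agree is open and dense. If the polygon is constant, the underlying convergent $F$-isocrystal has a filtration whose graded pieces have one slope each. On a proper scheme, convergent and overconvergent $F$-isocrystals are the same.

Let $\LL$ be an arithmetic local system on $X$, and choose a model of it on $X_0/\F_q$. Replace the model by the direct sum of its irreducible constituents. By (D1), we can twist each constituent by a constant character so that its determinant has finite order. The resulting sheaf $\LL_0$ pulls back to the semisimplification $\LL^{\mathrm{ss}}$ of $\LL$, since $\pi_1(X)$ is normal in $\pi_1(X_0)$. In particular $\LL^{\mathrm{ss}}$ is arithmetic.

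Now assume that $\LL$ is semisimple, and fix such a \textsl{normalized model} $\LL_0$. For a point $x\in X$ lying over $x_0\in X_0$, let $\Phi_x$ be the Frobenius of $x_0$ acting on $\LL_x$. For $\iota\colon\Qb\to\Qp$, let $N_\iota(x)$ be the multiset of the numbers $v_p(\iota\alpha)/v_p(\#\kappa(x_0))$, where $\alpha$ runs over the eigenvalues of $\Phi_x$. Put
\[N(x)\coloneqq(N_\iota(x))_\iota .\]
This does not change when $\F_q$ is enlarged. By Theorem \ref{Thm:comp}(\ref{comp1}), there are only finitely many distinct functions $N_\iota$. Applying Theorem \ref{Thm:comp}(\ref{comp2}) to the summands of $\LL_0$, we see that $N$ takes one value $N_{\mathrm{gen}}$ on a dense open set, and that
\[J\coloneqq\{x\in X\mid N(x)\neq N_{\mathrm{gen}}\}\]
is a proper closed subset. We call $J$ the \textsl{jump locus}. This is the only place where companions are used in dimension greater than one.

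\begin{definition}\label{def:ss}
A point $x\in X$ is \textsl{supersingular} if all eigenvalues of $\Phi_x$ are roots of unity. A curve is \textsl{supersingular} if all its points are.
\end{definition}

By Theorem \ref{Thm:comp}(\ref{comp1}) and Kronecker's theorem, $x$ is supersingular if and only if all the slopes in $N(x)$ are zero.

\section{Small divisors and Newton strata}

In this section we prove Theorem \ref{Thm:main} and Corollary \ref{Cor:Lang}. Let $X$ be a smooth projective variety of dimension $n\geq2$. In Sections \ref{sect:const} and \ref{sect:jump}, $\LL$ is a semisimple arithmetic local system on $X$, and $\LL_0$, $N$ and $J$ are as in Section \ref{sect:NP}.

\subsection{Subvarieties with constant Newton polygons}\label{sect:const}

For curves, the following criterion is essentially due to Koshikawa \cite{Kos17}; see also Tsuzuki \cite{Tsu21}. We include the proof.

\begin{proposition}\label{prop:const}
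A subvariety $Z\subset X$ is small if and only if $N$ is constant on $Z$.
\end{proposition}

\begin{proof}
Suppose that $Z$ is small. Then $\LL$ is trivial on a connected finite \'etale cover of $Z^\nu$. On a model of this cover, $\LL_0$ is pulled back from the finite field. So $N$ is constant on $Z$.

Conversely, let $N$ be constant on $Z$, with $\dim Z>0$. Let $C\subset Z^\nu$ be a general complete intersection curve. As $\pi_1(C)$ maps onto $\pi_1(Z^\nu)$, it suffices to show that $\LL$ has finite monodromy on $C$. Descend $C\to X$ to a morphism $C_0\to X_0$, where $C_0$ is defined over a finite extension of $\F_q$. The pullback of $\LL_0$ to $C_0$ is pure, so it is semisimple over $k$ by (D2). By (D1), we can write its irreducible constituents as $\MM_i\otimes\chi_i$, where $\det\MM_i$ has finite order and $\chi_i$ is constant. It is enough to show that each $\MM_i$ has finite monodromy.

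The value of $\chi_i$ on Frobenius is algebraic, since the Frobenius eigenvalues of $\MM_i$ and $\MM_i\otimes\chi_i$ are. Fix $\iota\colon\Qb\to\Qp$, and let $\cE_i$ be the $\iota$-companion of $\MM_i$. For $y\in C$, let $s_i(y)$ be the sum of the squares of the slopes of $\MM_i\otimes\chi_i$ at $y$ with respect to $\iota$. These slopes are those of $\cE_i$, shifted by a constant. By strict convexity of the square, $s_i(y)$ is at most its generic value, with equality only if the polygon of $\cE_i$ at $y$ is the generic one. The function $\sum_is_i$ is constant by assumption. Hence every $\cE_i$ has constant Newton polygon.

Since $C_0$ is proper, $\cE_i$ is irreducible as a convergent $F$-isocrystal. By the slope filtration it has a single slope, and this slope is zero because the determinant has finite order. This holds for every $\iota$. So the Frobenius eigenvalues of $\MM_i$ have absolute value one at all places, and they are roots of unity. Their degrees over $\Q$ are bounded, so the Frobenius traces of $\MM_i$ form a finite set. By the Chebotarev density theorem, the trace takes finitely many values on all of $\pi_1(C_0)$. An irreducible linear group with finitely many traces is finite, by Burnside's theorem.
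\end{proof}

\subsection{Positivity of the jump locus}\label{sect:jump}

\begin{proposition}\label{prop:jump}
If $\LL$ has infinite monodromy, then $J$ contains the support of a nonzero effective divisor $P$ with $(P,P)\geq0$.
\end{proposition}

\begin{proof}
Let $D_1,\dots,D_m$, with $m\geq0$, be the components of $J$ of codimension one. By Lemma \ref{lem:effective}, it suffices to show that they are not negative definite. Assume that they are.

Let $S$ be the intersection of $n-2$ general members of $|H|$. By Bertini's theorems, $S$ is a smooth surface, the sets $D_i\cap S$ are distinct irreducible curves, and the other components of $J$ meet $S$ in finitely many points. Since $D_i|_S\cdot D_j|_S=(D_i,D_j)$, these curves are negative definite. Let $\sigma\colon S\to S'$ be their contraction, given by Theorem \ref{Thm:Artin}. The set $\sigma(J\cap S)$ is finite, so a general hyperplane section of $S'$ avoids it. The preimage of such a section is a smooth irreducible curve $C\subset S$ with
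\[C\cap J=\emptyset,\qquad C^2>0.\]
By Proposition \ref{prop:const}, $C$ is small.

In a connected finite \'etale cover of $S$, every component of the preimage of $C$ has positive self-intersection. These components are pairwise disjoint, so by Lemma \ref{lem:pencil} there is only one. Thus $\pi_1(C)\to\pi_1(S)$ is surjective. The map $\pi_1(S)\to\pi_1(X)$ is surjective as well. Therefore $\LL$ has finite monodromy, a contradiction.
\end{proof}

\begin{proposition}\label{prop:ss}
Suppose that $\LL$ has infinite monodromy, and that at least $\rho(X)$ small prime divisors are not contained in $J$. Then case (\ref{main1}) of Theorem \ref{Thm:main} holds.
\end{proposition}

\begin{proof}
A small prime divisor that is not contained in $J$ has a point where $N=N_{\mathrm{gen}}$. By Proposition \ref{prop:const}, it is disjoint from $J$. A set of $\rho(X)$ such divisors is not negative definite. So Lemma \ref{lem:effective} gives a nonzero effective divisor $E$, disjoint from $J$, with $(E,E)\geq0$.

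Apply Lemma \ref{lem:pencil} to $E$ and the divisor $P$ of Proposition \ref{prop:jump}. We get a fibration $f\colon X\to B$ for which the support of $E$ is a union of fibres. Since $J$ misses these fibres, $f(J)$ is a proper closed subset of $B$. Hence the general fibres of $f$ are disjoint from $J$, and they are small by Proposition \ref{prop:const}. We conclude by Lemma \ref{lem:fibration}.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
The two cases clearly exclude each other. We assume that there are infinitely many $\LL$-small prime divisors and prove (\ref{main1}).

\subsubsection*{Case 1.} The local system $\LL^{\mathrm{ss}}$ has infinite monodromy.

Every $\LL$-small divisor is $\LL^{\mathrm{ss}}$-small, and the jump locus of $\LL^{\mathrm{ss}}$ contains only finitely many prime divisors. By Proposition \ref{prop:ss}, there is a fibration $f$ such that every $\LL^{\mathrm{ss}}$-small divisor lies in a fibre of $f$. So infinitely many $\LL$-small prime divisors lie in fibres of $f$, and Lemma \ref{lem:fibration} applies to $\LL$.

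\subsubsection*{Case 2.} The local system $\LL^{\mathrm{ss}}$ has finite monodromy.

Let $X'\to X$ be a connected finite Galois cover that trivializes $\LL^{\mathrm{ss}}$. The monodromy group of $\LL$ on $X'$ is an infinite group of unipotent upper triangular matrices. A suitable entry on the first superdiagonal that is not identically zero gives a nonzero continuous homomorphism $\chi\colon\pi_1(X')\to\Ql$, which factors through the monodromy group. Let $A$ be the Albanese variety of $X'$. Then $\chi$ is a nonzero element of
\[H^1(X',\Ql)=\Hom(T_\ell A,\Ql).\]

Consider all morphisms $C\to X'$ from smooth projective curves on which $\LL$ is trivial, and let $A'\subset A$ be the sum of the images of their Jacobians. Finitely many of these images already generate $A'$, and $\chi$ vanishes on the Tate module of each. So $\chi$ vanishes on $T_\ell A'$, and $A'\neq A$. Hence the morphism $g\colon X'\to A/A'$ is not constant.

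Let $Y\subset X'$ be a small prime divisor. A unipotent group over $\Ql$ is torsion-free, so $\LL$ is trivial on $Y^\nu$. Therefore $g$ is constant on every curve in $Y^\nu$, and $g(Y)$ is a point. A morphism whose image has dimension at least two maps only finitely many prime divisors to points. So $g(X')$ is a curve. Let $f'\colon X'\to B'$ be the Stein factorization of $g$. By Lemma \ref{lem:fibration}, $f'$ contracts exactly the small subvarieties of $X'$.

The Galois group $\Delta$ of $X'\to X$ preserves smallness. It therefore acts on $B'$ so that $f'$ is equivariant. The Stein factorization of the induced morphism $X\to B'/\Delta$ is the required fibration.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Lang}]
Rational curves are small because $\pi_1(\PP^1)$ is trivial. Now let $\LL$ be semisimple, and let $C$ be a curve of geometric genus one. The normalized model of $\LL$ is pure. By (D2) and (D3), the Zariski closure of the monodromy group of $\LL$ on $C^\nu$ has semisimple identity component. This group is also commutative, so it is finite. Thus $C$ is small.

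In both parts of the corollary, $X$ therefore has infinitely many small curves. By Theorem \ref{Thm:main}, they lie in fibres of a fibration. Infinitely many fibres then contain a curve of the given genus, and Lemma \ref{lem:genfib} finishes the proof.
\end{proof}

\section{Supersingular curves and Shafarevich morphisms of surfaces}

In this section we prove Theorems \ref{Thm:criterion} and \ref{Thm:counter}.

\subsection{Frobenius on connected unions of small curves}

Let $\LL$ be a semisimple arithmetic local system on a smooth projective surface $X$, with normalized model $\LL_0$. Let $\Pi\supset\Gamma$ be the image of $\pi_1(X_0)$ in $\GL(\LL_x)$.

\begin{lemma}\label{lem:central}
If a positive power of $\Phi_x$ commutes with an open subgroup of $\Gamma$, then $x$ is supersingular.
\end{lemma}

\begin{proof}
This power and this open subgroup generate a subgroup whose closure is open in $\Pi$. So there are an open normal subgroup $\Pi'\subset\Pi$ and an integer $m>0$ such that $\Phi_x^m$ lies in the centre of $\Pi'$. Let $V$ be an irreducible summand of the representation $\LL_x$ of $\Pi$. By Clifford's theorem, $V|_{\Pi'}=\bigoplus_jV_j$, where the $V_j$ are irreducible and conjugate under $\Pi$.

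Apply (D1) on the cover of $X_0$ defined by $\Pi'$. For some $e>0$, each character $(\det V_j)^e$ is constant. Constant characters are invariant under conjugation by $\pi_1(X_0)$, so $(\det V_j)^e$ does not depend on $j$. The product of these characters is $(\det V)^e$, which has finite order. Hence every $\det V_j$ has finite order. By Schur's lemma, $\Phi_x^m$ acts on $V_j$ by a scalar, and this scalar must be a root of unity.
\end{proof}

A connected union of small curves may have infinite monodromy, carried by the loops of its dual graph. The point of the next proof is that a power of Frobenius commutes with this monodromy, after passing to a finite cover.

\begin{proposition}\label{prop:indef}
Under the assumptions of Theorem \ref{Thm:criterion}, let $Z$ be a connected component of the union of the small curves. If the curves in $Z$ are not negative definite, then they are all supersingular.
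\end{proposition}

\begin{proof}
Let $G^\circ$ be the identity component of the Zariski closure of $\Gamma$, and let $\cF$ be the local system of endomorphisms of $\LL$. Choose a torsion-free open normal subgroup $\Gamma'\subset\Gamma$ contained in $G^\circ$. It is Zariski dense in $G^\circ$. Let $\tau\colon X'\to X$ be the corresponding cover, and let $Z'$ be a connected component of $\tau^{-1}(Z)$. If $\pi_1(Z')\to\Gamma'$ is not surjective, we shrink $\Gamma'$ until $\tau^{-1}(Z)$ is disconnected. Thus we may assume that either $\pi_1(Z')$ maps onto $\Gamma'$, or $\tau^{-1}(Z)$ is disconnected.

\subsubsection*{Step 1.} The restriction map $H^0(X',\cF)\to H^0(Z',\cF)$ is bijective.

This is clear if $\pi_1(Z')$ maps onto $\Gamma'$, so let $\tau^{-1}(Z)$ be disconnected. By Lemma \ref{lem:effective}, $Z$ supports a nonzero effective divisor $P$ with $P^2\geq0$. The parts of $\tau^*P$ on the connected components of $\tau^{-1}(Z)$ are disjoint and conjugate under the Galois group. So each of them has nonnegative self-intersection. By Lemma \ref{lem:pencil}, there is a fibration $f\colon X'\to B$ with a whole fibre $F_0$ contained in $Z'$.

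Let $B^\circ\subset B$ be a dense open set on which $f_*\cF$ is lisse. The subsheaf $f^*f_*\cF\subset\cF$ is lisse over $B^\circ$, so it corresponds to a subspace $\mathcal A$ of a stalk of $\cF$ that is stable under $\Gamma'$, hence under $G^\circ$. Let $K\subset G^\circ$ be the kernel of the action on $\mathcal A$. It is a normal algebraic subgroup, and it contains the monodromy of every fibre over $B^\circ$. If $K$ were finite, there would be infinitely many small curves, contrary to assumption. As $G^\circ$ is almost simple, $K=G^\circ$. Thus $\dim\mathcal A\leq h^0(X',\cF)$.

The lisse sheaf $\cF$ has no nonzero subsheaf supported on a fibre. Hence $f_*\cF$ has no nonzero subsheaf supported at a point, and its stalks have dimension at most $\dim\mathcal A$. By proper base change,
\[h^0(F_0,\cF)\leq\dim\mathcal A\leq h^0(X',\cF).\]
The restriction maps $H^0(X',\cF)\to H^0(Z',\cF)\to H^0(F_0,\cF)$ are injective, since $X'$ and $Z'$ are connected. So both are bijective.

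\subsubsection*{Step 2.} Frobenius defines a section of $\cF$ on $Z'$.

Choose $x'\in Z'$, and put $x=\tau(x')$. Let $C_1,\dots,C_s$ be the normalizations of the irreducible components of $Z'$. Let $\Sigma\subset Z'$ consist of $x'$ and the singular points of $Z'$. Choose a finite extension $\F_{q'}$ of $\F_q$ over which $\tau$, $Z'$, the maps $C_i\to Z'$, and all points of the $C_i$ above $\Sigma$ are defined.

Since $\Gamma'$ is torsion-free, $\LL$ is trivial on each $C_i$. So on the model of $C_i$, the sheaf $\LL_0$ is pulled back from $\F_{q'}$. The Frobenius of $\F_{q'}$ therefore defines a section $\varphi_i\in H^0(C_i,\cF)$. At an $\F_{q'}$-point of $C_i$ above $z\in\Sigma$, the value of $\varphi_i$ is the $q'$-Frobenius acting on $\LL_z$. This value depends only on $z$. Hence the $\varphi_i$ glue to a section $\varphi\in H^0(Z',\cF)$, whose value at $x'$ is a positive power of $\Phi_x$.

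By Step 1, $\varphi$ extends to $X'$. So this power of $\Phi_x$ commutes with $\Gamma'$, and $x$ is supersingular by Lemma \ref{lem:central}. Every point of $Z$ is the image of some $x'\in Z'$, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:criterion}]
Supersingular curves are small by Proposition \ref{prop:const}, and there are finitely many small curves. A Shafarevich morphism contracts only these curves, so it is birational. Its exceptional curves are negative definite, and the supersingular curves are among them.

Conversely, suppose that the supersingular curves are negative definite. By Proposition \ref{prop:indef}, every connected component of the union of the small curves is then negative definite. Hence so is the set of all small curves. Their contraction, given by Theorem \ref{Thm:Artin}, is a Shafarevich morphism.
\end{proof}

\subsection{Quaternionic Shimura surfaces}

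The computation with partial Hasse invariants below follows \cite{BG99}, \cite{GO00} and \cite{TX16}.

\begin{proof}[Proof of Theorem \ref{Thm:counter}]
Choose a real quadratic field in which $p$ is inert, and a quaternion division algebra $Q$ over it that is split at $p$ and at both real places. Let $\cO_Q$ be a maximal order. Consider the PEL moduli space of abelian fourfolds with an action of $\cO_Q$, a compatible prime-to-$p$ polarization and a sufficiently small prime-to-$p$ level structure. It is smooth of relative dimension two over $\Z_{(p)}$, and it is projective because $Q$ is a division algebra (\cite[Section 5]{Kot92}, \cite{Lan13}). Let $X$ be a connected component of its fibre over $k$, and let $a\colon\mathcal Y\to X$ be the universal abelian scheme.

\subsubsection*{Step 1.} Construction of the ample divisor.

We have $\cO_Q\otimes k\simeq M_2(k)\times M_2(k)$. Accordingly,
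\[H^1_{\mathrm{dR}}(\mathcal Y/X)=\cH_1^{\oplus2}\oplus\cH_2^{\oplus2},\]
where $\cH_i$ has rank two and its Hodge filtration is a line subbundle $\omega_i$. Let $\{i,j\}=\{1,2\}$. Since $p$ is inert, Frobenius and Verschiebung give maps $F\colon\cH_j^{(p)}\to\cH_i$ and $V\colon\cH_i\to\cH_j^{(p)}$. They satisfy
\[\ker F=\im V=\omega_j^{\otimes p},\qquad \ker V=\im F\simeq(\cH_j/\omega_j)^{\otimes p}.\]
It follows that $\det\cH_i\simeq(\det\cH_j)^{\otimes p}$, so both determinants are torsion. By Grothendieck--Messing theory, the Kodaira--Spencer map is an isomorphism $T_X\simeq\bigoplus_i\mathcal Hom(\omega_i,\cH_i/\omega_i)$. In additive notation,
\[K_X\equiv2(\omega_1+\omega_2).\]
The class $\omega_1+\omega_2$ is ample. Indeed, twice this class is the determinant of the Hodge bundle, and $X$ is finite over a Siegel moduli space, on which that determinant is ample \cite[Chapter V]{FC90}.

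Let $W_i$ be the zero scheme of the partial Hasse invariant $h_i=V|_{\omega_i}\colon\omega_i\to\omega_j^{\otimes p}$. It is the locus where $\omega_i=\ker V$. The subbundle $\ker V=\im F$ is horizontal for the Gauss--Manin connection. So the differential of $h_i$ at a zero is, up to a nonzero scalar, the $i$-th component of the Kodaira--Spencer map. Hence $W_i$ is a smooth divisor. Its class is $p\omega_j-\omega_i$, and therefore
\[W\coloneqq W_1+W_2\equiv(p-1)(\omega_1+\omega_2)\]
is ample.

\subsubsection*{Step 2.} The components of $W$ are rational.

Let $C$ be a component of $W_i$, and put $d=\omega_j\cdot C$. On $C$ we have $\omega_i\simeq(\cH_j/\omega_j)^{\otimes p}$, so $\omega_i\cdot C=-pd$. Since $\omega_1+\omega_2$ is ample, $(1-p)d>0$, that is, $d<0$. As $W_i$ is smooth,
\[C^2=W_i\cdot C=2pd,\qquad K_X\cdot C=2(1-p)d.\]
The adjunction formula gives $2g(C)-2=2d<0$. Hence $C\simeq\PP^1$.

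\subsubsection*{Step 3.} The local system.

The fibre $\mathcal Y_x$ is ordinary if and only if $x\notin W$. So the slopes of Frobenius on $R^1a_*\Ql$ are not constant on $X$. As in the first paragraph of the proof of Proposition \ref{prop:const}, this sheaf has infinite monodromy. The action of $\cO_Q\otimes\Ql$ is defined over a finite field, and it decomposes the sheaf as $\LL_1^{\oplus2}\oplus\LL_2^{\oplus2}$. The $\LL_i$ are arithmetic of rank two, and they are semisimple by (D2). At least one of them has infinite monodromy. Call it $\LL$.

Let $g$ be a morphism from $X$ to a projective variety that contracts all $\LL$-small curves, and let $L$ be the pullback of an ample line bundle. The components of $W$ are small, so $L\cdot W=0$. Since $L$ is nef and $W$ is ample, $L\equiv0$ by the Hodge index theorem. Thus $g$ is constant. But $X$ is not small, so $\LL$ has no Shafarevich morphism. For the pullback of $\LL$ to $X\times\PP^m$, apply the same argument to a slice $X\times\{\mathrm{pt}\}$.
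\end{proof}

\end{document}
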